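\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{conj}{Burau's conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{propB}{Proposition B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\numberwithin{equation}{section}

\newcommand{\W}{\boldsymbol{\mathcal W}}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbf P}
\newcommand{\CC}{\mathbf C}
\newcommand{\RR}{\mathbf R}
\newcommand{\KK}{\mathbf K}

\title[On the linearization of the webs $\mathcal W_{0,n+3}$]{On the linearization of the $(n+3)$-webs induced by\\ the forgetful maps on the moduli spaces $\mathcal M_{0,n+3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
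Let $\W_{0,n+3}$ be the curvilinear web on $\M_{0,n+3}$ whose leaves are the fibers of the $n+3$ forgetful maps. By results of Room and Burau it is linearizable when $n$ is odd, and Burau's conjecture predicts that it is not when $n$ is even. We prove that $\W_{0,n+3}$ is linearizable if and only if $n\neq 2,4$. The conjecture is therefore true for $n=4$ and false for every even $n\geq 6$, where we give an explicit linearization. We also show that every local linearization, even a merely continuous one over the reals, is a rational map, and that the linearizations of $\W_{0,6}$ are exactly the projections of Segre's cubic from a point.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\KK$ is $\RR$ or $\CC$, $n\geq 2$ is an integer and $N=n+3$. We first describe the problem and what was known about it, and then state our results.

\subsection{The webs $\mathcal W_{0,n+3}$ and their linearizations}
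Let $\M_{0,N}$ be the space of $N$-tuples $(x_1,\dots,x_N)$ of distinct points of $\PP^1$ modulo ${\rm PGL}_2$. It has dimension $n$. Moving $x_i$ while the other points stay fixed traces out a curve, which we call an {\bf $i$-leaf}. These curves are the fibers of the $i$-th forgetful map $\M_{0,N}\to\M_{0,N-1}$. The $N$ foliations so obtained form the web $\W_{0,n+3}$. For $n=2$ this is Bol's web, which carries the five-term relation of the dilogarithm.

A {\bf linearization} of $\W_{0,n+3}$ is an injective map $F:U\to\PP^n(\KK)$, defined on a non-empty connected open set $U\subset\M_{0,N}(\KK)$, which sends each connected piece of a leaf into a line. We ask $F$ to be holomorphic if $\KK=\CC$, but only continuous if $\KK=\RR$. The web is {\bf linearizable} if it has a linearization.

\subsection{Earlier work}
Bol's web is not linearizable by an analytic map \cite[p.\,262]{BB}. Damiano \cite{D} stated that the same holds for all $n$. Pirio \cite{P1} found the gap in the argument, and pointed out that a construction of Room \cite{R} and Burau \cite{Bu} contradicts the statement. According to \cite[Theorem A]{P1}, this construction realizes $\W_{0,n+3}$ birationally on a projective variety $V_n$, as a web by lines if $n$ is odd and by conics if $n$ is even. For odd $n$, the variety $V_n$ is the image of the map given by all the multilinear invariants of $N$ points of $\PP^1$ (see \cite{K,BM}). In particular $V_3\subset\PP^4$ is Segre's cubic. Projecting $V_n$ to $\PP^n$ linearizes the web. The even case is the subject of the following statement, formulated in \cite[\S2.2]{P1} and traced there to Burau's paper of 1966.

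\begin{conj}
If $n$ is even, then $\W_{0,n+3}$ has no analytic linearization.
\end{conj}

Theorem E of \cite{P1} shows that $\W_{0,n+3}$ always has maximal rank and that its abelian relations depend on the parity of $n$. They are all rational when $n$ is odd. When $n$ is even, one of them, Euler's abelian relation, has logarithmic terms; the formula for it conjectured in \cite{P1} has since been proved in \cite{P2}. This dichotomy made the conjecture plausible. As far as we know, no case other than $n=2$ had been decided.\footnote{Read literally, Theorem E.1 of \cite{P1} includes non-linearizability for even $n$. However, \S1.3.1 and \S2.2 of that paper make clear that this point is only conjectured.}

\subsection{Results}
\subsubsection{\bf Linearizability}
Our main result settles the question for every $n$.

\begin{thmA}
{\bf 1.} If $n\neq 2,4$, then every point of $\M_{0,n+3}(\KK)$ has a neighborhood on which $\W_{0,n+3}$ is linearized by an analytic isomorphism. In particular, Burau's conjecture is false for every even $n\geq6$.

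{\bf 2.} If $n=2$ or $n=4$, then $\W_{0,n+3}$ has no linearization. Over $\RR$, it is not even linearizable by a local homeomorphism.
\end{thmA}

The case of odd $n$ is due to Room and Burau, and the analytic case of $n=2$ is classical.

The new linearizations can be written down. Let $N=2m+1$ with $m\geq4$, call the points $p_1,q_1,\dots,p_m,q_m,z$, and set
\[
g_{ab}=\frac{(p_a-p_b)(q_a-q_b)}{(p_a-q_a)(p_b-q_b)},\qquad
h_a=\frac{(z-p_a)(z-q_a)}{p_a-q_a},\qquad
\tau=\frac{h_{m-1}}{h_m}.
\]
The $g_{ab}$ and $\tau$ are regular functions on $\M_{0,N}$.

\begin{propB}
For $n=2m-2\geq 6$, the map
\[
\Phi=\Big(\,g_{12}\,,\ (g_{1a},g_{2a})_{3\leq a\leq m-1}\,,\ \tau\,,\ \tau g_{1m}\,,\ \tau g_{2m}\,\Big):\ \M_{0,n+3}\longrightarrow\KK^n
\]
sends every leaf into a line. After a suitable labeling of the points, it maps any given connected component of $\M_{0,n+3}(\RR)$ diffeomorphically onto an open subset of $\RR^n$.
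\end{propB}

\subsubsection{\bf The nature of the linearizations}
The proof of Theorem A.2 begins by turning the local problem into an algebraic one.

\begin{thmC}
Every linearization $F$ of $\W_{0,n+3}$ agrees with a dominant rational map $\M_{0,n+3}\dashrightarrow\PP^n$. Let $d_i\geq1$ be the degree with which a general complex $i$-leaf covers its line.
\begin{enumerate}
\item[{\bf 1.}] The sum $d_1+\dots+d_{n+3}$ is even.
\item[{\bf 2.}] All the $d_i$ are equal to $1$ if and only if $n$ is odd and $F$ is a linear projection of $V_n$.
\item[{\bf 3.}] For each $d\equiv n \pmod 2$ with $1\leq d\leq (n-1)/2$, there is a linearization with degrees $(1,\dots,1,d)$.
\end{enumerate}
\end{thmC}

So a birational form of Burau's conjecture does hold: for even $n$, the web has no birational model by lines. The model we construct is two-to-one, which is the least possible. Point 3 also gives, for each odd $n\geq7$, linearizations which do not come from $V_n$. There are none for $n=3$.

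\begin{thmD}
Up to projective transformations of $\PP^3$, the rational maps which linearize $\W_{0,6}$ are exactly the projections of Segre's cubic from the points of $\PP^4$. Distinct points give inequivalent maps.
\end{thmD}

\subsubsection{\bf Forgetting several points}
For $1\leq k\leq n-1$, let $\W^k_{0,n+3}$ be the web defined by the maps forgetting $k$ points \cite[\S1.1]{P1}. Its linearizations are defined as above, with $k$-planes in place of lines.

\begin{corE}
The web $\W^k_{0,n+3}$ is linearizable if and only if $k=1$ and $n\neq2,4$.
\end{corE}

\subsection{Plan of the paper}
The constructions are in \S\ref{S:models} and rationality is proved in \S\ref{S:rat}. In \S\ref{S:structure} we study a rational linearization on the surfaces swept out by two of the foliations. This is applied in \S\ref{S:small} to the cases $n=3$ and $n=4$. Some open problems are listed in \S\ref{S:problems}. The only result on webs used in the proofs of the statements above is the classical one for $n=2$.

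\section{\bf New models by lines for the webs $\mathcal W_{0,n+3}$}\label{S:models}

\subsection{Basic facts}
We view maps on $\M_{0,N}$ as ${\rm PGL}_2$-invariant maps of $(x_1,\dots,x_N)\in X=(\PP^1)^N$. For a set $J$ of indices, a {\bf $J$-slice} is obtained by fixing the variables $x_j$ with $j\notin J$. If any three of the points are fixed, the other $n$ are coordinates on $\M_{0,N}$. In particular, any $n$ of the foliations have independent directions.

A {\bf form} is a multihomogeneous polynomial on $X$, which we write in affine coordinates. An {\bf invariant} is a form fixed by ${\rm SL}_2$. Products of differences $x_i-x_j$ are invariants.

For a set $E$ of indices of even cardinality, let $\mathcal I(E)$ be the vector whose entries are the products $\prod(x_a-x_b)$, one for each partition of $E$ into pairs $\{a<b\}$. Its entries have degree one in each variable of $E$. The cross-ratio of any four of these variables is, up to sign, a quotient of two entries.

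\subsection{A join of two Room--Burau models}
Let $d\equiv n\pmod 2$ with $1\leq d\leq(n-1)/2$. Put $z=x_N$, and split the other indices into three sets $A,B,C$ with
\[
|A|=|B|=d,\qquad |C|=n+2-2d\geq3 .
\]
The sets $A\cup C$ and $B\cup C$ have even cardinality. Set $f_A=\prod_{a\in A}(z-x_a)$ and $f_B=\prod_{b\in B}(z-x_b)$, and consider the map with homogeneous coordinates
\[
\Psi=\big[\,f_A\cdot\mathcal I(B\cup C)\ :\ f_B\cdot\mathcal I(A\cup C)\,\big].
\]

\begin{prop}\label{P:join}
The map $\Psi$ is a morphism on $\M_{0,N}$, of degree $d$ onto its image. It sends each leaf into a line, with degree $d$ for the $N$-leaves and degree $1$ for the others. It is an immersion wherever
\begin{equation}\label{E:imm}
\sum_{a\in A}\frac1{z-x_a}\neq\sum_{b\in B}\frac1{z-x_b}.
\end{equation}
\end{prop}

\begin{proof}
Each coordinate of $\Psi$ is a product of differences of multidegree $(1,\dots,1,d)$, so $\Psi$ is a morphism on $\M_{0,N}$. For $i<N$ the coordinates have degree one in $x_i$, so the $i$-leaves go into lines. When only $z$ varies, $\Psi$ stays on the line joining $[\mathcal I(B\cup C):0]$ to $[0:\mathcal I(A\cup C)]$, and its position on this line is $f_A/f_B$.

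Fix three of the points indexed by $C$. Every $x_i$ with $i<N$ is determined by its cross-ratio with these three, which is a quotient of two coordinates of $\Psi$. Once these $x_i$ are known, $\Psi$ carries the same information as $f_A/f_B$. This function has degree $d$ in $z$, and \eqref{E:imm} says that its logarithmic derivative does not vanish.
\end{proof}

\begin{proof}[Proof of Theorems A.1 and C.3]
Near a point where $\Psi$ is an immersion, its composition with a general linear projection to $\PP^n$, defined over $\KK$, is an analytic isomorphism. It is a linearization with degrees $(1,\dots,1,d)$. This proves C.3.

If $n$ is odd, take $d=1$; then \eqref{E:imm} holds everywhere. If $n\geq6$ is even, take $d=2$. At a given point, the numbers $y_s=1/(z-x_s)$ are distinct. Hence $y_1+y_2=y_3+y_4$ and $y_1+y_3=y_2+y_4$ cannot both hold. So \eqref{E:imm} is satisfied at this point for $(A,B)=(\{1,2\},\{3,4\})$ or for $(A,B)=(\{1,3\},\{2,4\})$.
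\end{proof}

\subsection{The explicit formula}
On quadratic polynomials in $T$, consider the polar form of the discriminant:
\begin{equation}\label{E:disc}
\big\langle a_1T^2+b_1T+c_1\,,\,a_2T^2+b_2T+c_2\big\rangle=b_1b_2-2a_1c_2-2a_2c_1 .
\end{equation}
Set
\[
\xi_a(T)=\frac{(T-p_a)(T-q_a)}{p_a-q_a}=\frac{(T-q_a)^2}{p_a-q_a}-(T-q_a).
\]
Then $\langle\xi_a,\xi_a\rangle=1$, $\langle\xi_a,\xi_b\rangle=1-2g_{ab}$ and $h_a=\xi_a(z)$.

\begin{proof}[Proof of Proposition B]
Homogeneous coordinates for $\Phi$ are
\[
h_m\cdot\big(1,\,g_{12},\,(g_{1a},g_{2a})_{3\leq a\leq m-1}\big)\qquad\text{and}\qquad h_{m-1}\cdot\big(1,\,g_{1m},\,g_{2m}\big).
\]
Only the factors $h_m$ and $h_{m-1}$ depend on $z$, so the $z$-leaves go into lines. Since $m-1\geq3$, no index occurs twice in one coordinate. Each coordinate is thus an affine function of each $\xi_a$ separately. When $p_a$ varies, $\xi_a$ moves on an affine line, and the same holds for $q_a$ by antisymmetry. So all the leaves go into lines.

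The symmetric group permutes the components of $\M_{0,N}(\RR)$ transitively. We may therefore consider the component
\[
p_1=\infty,\qquad q_1=0<p_2=1<q_2<p_3<q_3<\dots<p_m<q_m<z ,
\]
on which $\xi_1=-T$. We recover a point, uniquely and analytically, from its image. First, $g_{12}=q_2/(q_2-1)$ gives $q_2$. The plane spanned by $\xi_1,\xi_2$ has Gram determinant $4g_{12}(1-g_{12})\neq0$. For $a\geq3$, the numbers $g_{1a},g_{2a}$ give the orthogonal projection of $\xi_a$ to this plane, and $\langle\xi_a,\xi_a\rangle=1$ gives its normal component up to sign. This component never vanishes: the roots of a polynomial of degree two in the plane have product $q_2$, whereas $p_aq_a>q_2$. Its sign is therefore constant, and we recover $\xi_a$, hence $p_a$ and $q_a$. Finally, $\partial\log\tau/\partial z<0$ for $z>q_m$, so $\tau$ gives $z$.
\end{proof}

\begin{rem}\rm
For even $n\geq6$, the push-forward of $\W_{0,n+3}$ by $\Phi$ is a web by lines with algebraic first integrals. It has maximal rank by \cite[Theorem E]{P1}. By \cite{P2}, each component of Euler's abelian relation is a combination of logarithms of differences $x_a-x_b$ with non-zero rational coefficients, so it is not algebraic. A linear curvilinear web of maximal rank can thus carry a transcendental abelian relation. For planar webs this is ruled out by the converse of Abel's theorem \cite{PP}.
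\end{rem}

\section{\bf Every linearization is rational}\label{S:rat}

Injective maps defined on all of $\RR^n$ which send the lines in $n$ independent directions onto lines were shown by Artstein-Avidan and Slomka \cite{AS} to be multi-affine after reparametrizing the variables. Our maps are only local, and it is the ${\rm PGL}_2$-invariance that will make them global. We use two classical devices: smoothing by integration, as for continuous one-parameter groups, and analytic continuation through a functional equation.

\subsection{The setting}
Let $F:U\to\PP^n$ be a linearization. As $U$ is connected, it is enough to show that $F$ is rational near each of its points. Lift $F$ to a small box $D=\prod D_j\subset\KK^N$, where the $D_j$ are disjoint open intervals or discs. We assume that $F(D)$ lies in an affine chart.

Let $L_j(x)$ be the line containing the image of the $j$-leaf through $x\in D$. It is continuous in $x$ and independent of $x_j$. The map $F$ is injective on each $\{i,j\}$-slice, and it sends each leaf onto an open subset of its line. Hence $L_i(x)\neq L_j(x)$ for $i\neq j$, and
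\begin{equation}\label{E:meet}
F(x)=L_i(x)\cap L_j(x).
\end{equation}
Shrinking $D$, we choose for all $i\neq j$ a linear form $H_{ij}(x)$ on $\KK^{n+1}$, continuous in $x$ and independent of $x_i$, which vanishes on $L_i(x)$ but not on $L_j(x)$. We then fix points $a_j\neq b_j$ in each $D_j$.

\subsection{The restriction to a leaf}
Fix $i$, and write $x=(u,y)$ with $u=x_i$. Let $\mathcal C=\prod_{j\neq i}\{a_j,b_j\}$ and
\[
G(u)=\big(F(u,c)\big)_{c\in\mathcal C}\in\mathcal L=\prod_{c\in\mathcal C}L_i(c).
\]

\begin{lem}\label{L:edge}
The map $G$ is rational.
\end{lem}

\begin{proof}
{\it A functional equation.} Let $j\neq i$, and let $v,w$ be vectors representing the values of $F$ at the two points obtained from $(u,y)$ by replacing $x_j$ with $a_j$ and $b_j$. They span $L_j(u,y)$. With $H=H_{ij}(y)$, we get
\begin{equation}\label{E:step}
F(u,y)=\big[\,H(w)\,v-H(v)\,w\,\big],
\end{equation}
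and the vector in brackets is not zero. Applying this to each $j\neq i$ in turn gives
\[
F(u,y)=\mathcal R_y\big(G(u)\big).
\]
Here $\mathcal R_y$ is a rational map on $\mathcal L$, regular at every $G(u)$, whose coefficients are continuous in $y$ and do not depend on $u$. Moreover
\begin{equation}\label{E:id}
\mathcal R_c(g)=g_c\qquad\text{for }c\in\mathcal C,
\end{equation}
for all $g\in\mathcal L$ near $G(u)$. Indeed, by induction, at each step of the computation of $\mathcal R_c(g)$ at the point $c$, one of the two vectors in \eqref{E:step} represents $g_c\in L_i(c)$ and is killed by $H$.

Let $\pi_c$ be an affine projection of the chart onto $L_i(c)$. For $\gamma\in{\rm PGL}_2(\KK)$ near the identity, define a rational self-map of $\mathcal L$ by $T_\gamma=(\pi_c\circ\mathcal R_{\gamma^{-1}c})_{c\in\mathcal C}$. Since $F(\gamma u,c)=F(u,\gamma^{-1}c)$, we have
\begin{equation}\label{E:fe}
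G(\gamma u)=T_\gamma\big(G(u)\big)
\end{equation}
whenever $u$ and $\gamma u$ are in $D_i$.

\smallskip
{\it Analyticity when $\KK=\RR$.} Let $u_0\in D_i$. We work in affine coordinates on $\mathcal L$, and write $T_s$ for $T_\gamma$ when $\gamma u=u+s$. By \eqref{E:id}, $T_s$ tends to the identity as $s\to0$, uniformly on a complex neighborhood of $G(u_0)$. For small $\varepsilon>0$, the map $\mathcal A=\varepsilon^{-1}\int_0^\varepsilon T_s\,ds$ is therefore an analytic diffeomorphism near $G(u_0)$. By \eqref{E:fe}, the function
\[
Y(u)=\mathcal A\big(G(u)\big)=\frac1\varepsilon\int_u^{u+\varepsilon}G(s)\,ds
\]
is of class $C^1$ near $u_0$. It satisfies the analytic differential equation
\[
\varepsilon\,Y'=(T_\varepsilon-{\rm Id})\big(\mathcal A^{-1}(Y)\big).
\]
So $Y$ and $G$ are analytic near $u_0$.

\smallskip
{\it Continuation.} We may assume that $0\in D_i$. For either field, $G$ is now holomorphic near $0\in\CC$. Fix $\lambda>1$ close to $1$. If $G$ extends meromorphically to $|u|<r$, then \eqref{E:fe} with $\gamma u=\lambda u$ extends it to $|u|<\lambda r$. So $G$ is meromorphic on $\CC$. Now take $\gamma$ near the identity with $\gamma(\infty)\neq\infty$. Then $G=T_\gamma\circ G\circ\gamma^{-1}$ is meromorphic at $\infty$ as well, hence rational.
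\end{proof}

\subsection{End of the proof of Theorem C}
We show by induction on $|J|$ that $F$ is rational on every $J$-slice of $D$ whose fixed coordinates satisfy $x_j\in\{a_j,b_j\}$. For $|J|=1$ this is Lemma \ref{L:edge}. Otherwise, take $i\neq j$ in $J$. The line $L_i(x)$ joins the values of $F$ at $x_i=a_i$ and at $x_i=b_i$, so it is rational on the slice by induction. The same holds for $L_j(x)$, hence for $F$ by \eqref{E:meet}. Taking for $J$ the set of all indices, we find that $F$ is rational. It is dominant because $F(U)$ is open, by invariance of domain.

Sending leaves into lines is an algebraic condition, so it still holds for the complex rational map $F:X\dashrightarrow\PP^n$. Write $F=[F_0:\dots:F_n]$ with coprime forms $F_a$. The base locus has codimension at least two, so a general $i$-leaf $\PP^1\subset X$ avoids it. Hence the $F_a$ have multidegree $(d_1,\dots,d_N)$.

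For $g\in{\rm SL}_2(\CC)$, the forms $F_a\circ g$ are coprime and define the same map. So $F_a\circ g=\chi(g)F_a$ for a character $\chi$ of ${\rm SL}_2(\CC)$, which must be trivial. Thus the $F_a$ are invariants. Taking $g=-{\rm Id}$ gives point 1. Point 2 follows from point 1 and from the description of $V_n$ by multilinear invariants. Point 3 was proved in \S\ref{S:models}. \qed

\section{\bf Planar pairs and ramification}\label{S:structure}

From now on $\KK=\CC$, and $F:X\dashrightarrow\PP^n$ is a dominant invariant rational map sending leaves into lines. On a general $i$-leaf, the $F_a$ span a base-point-free pencil $\Lambda_i$ of forms of degree $d_i$ in $x_i$. This pencil depends rationally and ${\rm PGL}_2$-equivariantly on the other variables.

An irreducible hypersurface $Z\subset X$ {\bf involves} $x_i$ if its equation has positive degree in $x_i$. In that case $Z$ meets every $i$-leaf. The $i$-leaves contained in $Z$ then form a set of codimension at least two in $(\PP^1)^{N-1}$, so a general $\{i,j\}$-slice contains none of them. An invariant hypersurface involves at least two variables. Since ${\rm PGL}_2$ is connected, the components of an invariant divisor are invariant.

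\subsection{Planar pairs}
Let $P_i$ be the set of $j\neq i$ such that $F$ sends the general $\{i,j\}$-slice into a plane. The next lemma is the usual argument about doubly ruled surfaces.

\begin{lem}\label{L:skew}
If $j\neq i$ and $j\notin P_i$, then $\Lambda_i$ does not depend on $x_j$.
\end{lem}

\begin{proof}
On a general $\{i,j\}$-slice, write $u=x_i$ and $v=x_j$, and let $L(v)$ be the line containing $F(\cdot,v)$. Take general values $v_1,v_2,v_3$. The line $F(u,\cdot)$ is spanned by $F(u,v_1)$ and $F(u,v_2)$. So the image of the slice lies in the span of any two of the $L(v_s)$. These three lines are therefore pairwise skew and lie in one $\PP^3$. The projection of this $\PP^3$ from $L(v_3)$ maps $L(v_1)$ and $L(v_2)$ isomorphically onto $\PP^1$, and it takes the same value at $F(u,v_1)$ and $F(u,v_2)$. Thus $F(\cdot,v_1)$ and $F(\cdot,v_2)$ differ by a projective isomorphism, and they define the same pencil.
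\end{proof}

\begin{prop}\label{P:planar}
For each $i$, the lines containing the images of the general $i$-leaves have no common point. If $n\geq3$, then $|P_i|\leq n-1$.
\end{prop}

\begin{proof}
Suppose that these lines pass through a point $b$. A general $i$-leaf is mapped onto its line. So the closure of $F^{-1}(b)$ contains an invariant hypersurface $Z$ involving $x_i$. This hypersurface involves another variable $x_j$. A general $j$-leaf meets $Z$ and avoids the base locus, so its line contains $b$ too. For general $x$, both $L_i(x)$ and $L_j(x)$ then join $b$ to $F(x)$. This is impossible, since $F$ is a local isomorphism at a general point of $\M_{0,N}$.

Now suppose that $n\geq3$ and $|P_i|\geq n$. The $i$-leaves are parametrized by $y\in\M_{0,N-1}$. Near a general $y$, choose holomorphic vectors $A(y),B(y)$ spanning the subspace $L\subset\CC^{n+1}$ that corresponds to the line of the leaf. We take for $[A]$ the composition of $F$ with a general local section of the forgetful map. Then $dA:T_y\M_{0,N-1}\to\CC^{n+1}/L$ is an isomorphism, and $M=(dA)^{-1}dB$ is an endomorphism of $T_y\M_{0,N-1}$.

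If $j\in P_i$ and $y$ moves along a $j$-leaf, then $L$ stays in a fixed subspace of dimension three. So the direction of the $j$-leaf is an eigendirection of $M$. We obtain $n$ eigenvectors in a space of dimension $n-1$, any $n-1$ of which are independent. Hence $M=\lambda\,{\rm Id}$ for a function $\lambda$.

Replacing $B$ by $B-\lambda A$, we get $dB=\omega A+\eta B$ for two $1$-forms $\omega,\eta$. Differentiating gives $\omega\wedge dA\equiv0$ modulo $L$. As $dA$ is injective and $n-1\geq2$, this forces $\omega=0$. Then $[B]$ is constant, which contradicts the first assertion.
\end{proof}

Damiano's argument required a linear model in which one foliation consists of concurrent lines (see \cite[\S2.2]{P1}). The proposition shows that there is never such a model.

\subsection{The ramification divisors}
Let $R_i$ be the effective divisor on $X$ whose components all involve $x_i$ and which cuts out, on a general $i$-leaf, the ramification divisor of $\Lambda_i$. It is invariant and has degree $2d_i-2$ in $x_i$. For $j\neq i$, we set
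\[
e_{ij}=\deg_{x_j}R_i\qquad\text{and}\qquad I_i=\{\,j\neq i\mid e_{ij}>0\,\}.
\]
By Lemma \ref{L:skew}, $I_i\subset P_i$.

Let $j\in I_i$, and let $S$ be a general $\{i,j\}$-slice, with coordinates $u=x_i$ and $v=x_j$. Its image is dense in a plane. Let $\ell(u)$ be the line containing $F(u,\cdot)$, and $m(v)$ the line containing $F(\cdot,v)$. These are non-constant maps from $\PP^1$ to the dual plane, which we represent by triples of coprime forms. On $S$ we have
\[
F(u,v)=[\,\ell(u)\times m(v)\,].
\]
So $\Lambda_i$ is the moving part of the pencil
\begin{equation}\label{E:pencil}
\big\{\,\lambda\cdot\ell\ \big|\ \lambda\in\CC^3,\ \lambda\cdot m(v)=0\,\big\},
\end{equation}
whose Wronskian is $\det(\ell,\ell',m)$, a form of degree $2\deg\ell-2$ in $u$.

The image of $\ell$ is not a line, since otherwise $\Lambda_i$ would not depend on $v$. Hence the vectors $\ell\times\ell'$ span $\CC^3$, and $\det(\ell,\ell',m)$ vanishes on no curve $v={\rm const}$. There are two cases.

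\smallskip
\noindent{\bf Type I: $\ell$ and $m$ have different images.} For general $v$, the pencil \eqref{E:pencil} has no base point. Thus $d_i=\deg\ell$, and likewise $d_j=\deg m$. We get
\begin{equation}\label{E:I}
R_i|_S={\rm div}\det(\ell,\ell',m),\qquad e_{ij}=d_j .
\end{equation}
The divisor $R_j|_S$ is obtained from ${\rm div}\det(m,m',\ell)$ by removing the components $u={\rm const}$.

\smallskip
\noindent{\bf Type II: $\ell$ and $m$ have the same image.} Let $c$ be the degree of this curve and $\nu$ its normalization. Write $\ell=\nu\circ\alpha$ and $m=\nu\circ\beta$, with $\alpha,\beta$ of degrees $a,b$. Let $\theta$ be the form of bidegree $(a,b)$ defining $\alpha(u)=\beta(v)$. For general $v$, it is the fixed part of \eqref{E:pencil}. Multiplying a pencil by $\theta$ multiplies its Wronskian by $\theta^2$. Hence
\begin{equation}\label{E:II}
R_i|_S={\rm div}\,\frac{\det(\ell,\ell',m)}{\theta^2},\qquad d_i=(c-1)a,\quad d_j=(c-1)b,\quad e_{ij}=(c-2)b .
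\end{equation}
The symmetric formulas hold for $R_j|_S$ and $e_{ji}$. Since $e_{ij}>0$, we have $c\geq3$.

\smallskip
In particular, for $j\in I_i$,
\begin{equation}\label{E:ineq}
e_{ij}\leq d_j,\quad\text{with equality exactly in type I.}
\end{equation}

\begin{lem}\label{L:reduced}
The divisors $R_i$ are reduced, and no two of them have a common component. In particular, all the ramification indices on a general leaf are at most $2$.
\end{lem}

\begin{proof}
Let $Z$ be a component of $R_i$, and let $x_j$ be any other variable that it involves. It suffices to show that $Z$ has multiplicity one in $R_i$ and is not a component of $R_j$.

Let $\Gamma$ be a component of $Z\cap S$. Neither $u$ nor $v$ is constant on $\Gamma$. We work at a general point of $\Gamma$, where $\ell,\ell',\ell''$ are independent. As $\det(\ell,\ell',m)=0$, we can write $m=s\,\ell+t\,\ell'$.

Suppose that $t=0$ along $\Gamma$. Then we are in type II, and $\theta$ vanishes on $\Gamma$. But on $\Gamma$ we have $\partial_u^2\det(\ell,\ell',m)=\det(\ell',\ell'',m)\neq0$. By \eqref{E:II}, $\Gamma$ is then not in $R_i|_S$, a contradiction.

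So $t\neq0$, and $\partial_u\det(\ell,\ell',m)=\det(\ell,\ell'',m)\neq0$. This gives multiplicity one. Differentiating $\det(\ell,\ell',m)=0$ along $\Gamma$ now gives $\det(\ell,\ell',m')\neq0$. Hence $\det(m,m',\ell)=t\det(\ell,\ell',m')\neq0$, and $\Gamma$ is not in $R_j|_S$.
\end{proof}

\section{\bf The cases $n=3$ and $n=4$}\label{S:small}

This section is devoted to the following statement and its consequences.

\begin{thm}\label{T:small}
If $n=3$ or $n=4$, then $d_i=1$ for all $i$.
\end{thm}

We set $d=\max_i d_i$ and assume, for a contradiction, that $d\geq2$.

\subsection{Some notation}
By Proposition \ref{P:planar}, $|P_i|\leq3$ for all $i$. Given $i$, we write $j,k,l$, in any order, for three distinct indices different from $i$ such that $P_i\subset\{j,k,l\}$. Then $\Lambda_i$ depends only on $x_j,x_k,x_l$, and $R_i$ comes from an invariant divisor on $(\PP^1)^4$. Each component of $R_i$ is therefore of one of two kinds:
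\begin{itemize}
\item a {\bf diagonal} $\Delta_{ia}=\{x_i=x_a\}$ with $a\in\{j,k,l\}$;
\item a {\bf cross-ratio divisor}, on which the cross-ratio of $x_i,x_j,x_k,x_l$ takes a given value other than $0,1,\infty$. It has degree one in each of these four variables.
\end{itemize}
So $R_i$ has $2d_i-2$ distinct components. Put $\epsilon_a=1$ if $\Delta_{ia}\subset R_i$, and $\epsilon_a=0$ otherwise. Then
\begin{equation}\label{E:count}
e_{ij}=2d_i-2-\epsilon_k-\epsilon_l .
\end{equation}
By invariance, we may and do take $x_k=0$ and $x_l=\infty$ on the general $\{i,j\}$-slice $S$. Then $R_i|_S$ has equation
\begin{equation}\label{E:RS}
u^{\epsilon_k}\prod_{s=1}^{e_{ij}}(u-\rho_sv),\qquad \rho_s\in\CC^*,
\end{equation}
viewed as a form of degree $2d_i-2$ in $u$.

\subsection{The two types}

\begin{lem}\label{L:I}
Let $j\in I_i$ be of type I. In suitable coordinates on the plane,
\[
\ell=(1,u^p,u^{d_i})\qquad\text{and}\qquad [m]=[\,m_0:m_1v^p:m_2v^{d_i}\,],
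\]
where $0<p<d_i$ and the constants $m_s$ do not depend on $S$. Moreover $p\leq2$ and $d_i-p\leq2$. If $d_j<d_i$, then $d_i=2$.
\end{lem}

\begin{proof}
Let $\Lambda(v)$ be the value of $\Lambda_i$ at $(x_j,x_k,x_l)=(v,0,\infty)$. By equivariance, $\Lambda(v)=\{f(u/v)\mid f\in\Lambda(1)\}$. By \eqref{E:pencil}, these pencils together span the same three-dimensional space as the coordinates of $\ell$. This space is stable under rescaling $u$, so it is spanned by monomials. It has no base point, so it contains $1$ and $u^{d_i}$. This gives $\ell$. If $\Lambda(1)$ is defined by $\lambda\cdot(m_0,m_1,m_2)=0$, then $\Lambda(v)$ is defined by $\lambda\cdot(m_0,m_1v^p,m_2v^{d_i})=0$. This gives $m$.

The ramification index of $\Lambda(v)$ is at least $p$ at $0$ and at least $d_i-p$ at $\infty$. By Lemma \ref{L:reduced}, both numbers are at most $2$. If $d_j<d_i$, then $m_0m_2=0$, so $\Lambda(v)$ contains $1$ or $u^{d_i}$. It then has a point of ramification index $d_i$, and $d_i=2$.
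\end{proof}

\begin{lem}\label{L:II}
Assume that $d_i=d\leq3$, that $j\in I_i$ is of type II and that $\Delta_{ik}\subset R_i$. Then $\ell$ is birational onto a curve of degree $d+1$, it is not immersive at $0$, and $u^{d+1}$ is a linear combination of its coordinates. Moreover $e_{ji}=d-1$ and $\Delta_{jk}\subset R_j$.
\end{lem}

\begin{proof}
In \eqref{E:II} we have $c\geq3$ and $d_j\leq d_i\leq3$. This forces $a=b=1$, $c=d+1$ and $e_{ij}=e_{ji}=d-1$. We may take $\nu=\ell$, so that $m=\ell\circ\beta$ with $\beta\in{\rm PGL}_2$. By \eqref{E:II} and \eqref{E:RS}, up to a non-zero constant,
\[
(\ell\times\ell')\cdot m=\theta^2\,u\prod_{s=1}^{d-1}(u-\rho_sv).
\]
The vectors $m(v)$ span $\CC^3$, so $\ell\times\ell'$ vanishes at $0$. Let $\lambda=\ell(0)\times\ell''(0)$ be its derivative there. Differentiating the identity in $u$ at $u=0$ shows that $\lambda\cdot m$ has divisor $2[\beta^{-1}(0)]+(d-1)[0]$. Equivalently,
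\[
{\rm div}(\lambda\cdot\ell)=2\,[0]+(d-1)\,[\beta(0)].
\]
Now $\lambda$ kills $\ell(0)$ and $\ell''(0)$, and also $\ell'(0)$, which is a multiple of $\ell(0)$. So $\lambda\cdot\ell$ vanishes to order at least $3$ at $0$. Hence $\beta(0)=0$, and $\lambda\cdot\ell$ is a non-zero multiple of $u^{d+1}$. It follows that $m\times m'$ vanishes at $v=0$. So $R_j|_S$ contains $\{v=0\}$ for general $S$, which means that $\Delta_{jk}\subset R_j$.
\end{proof}

\subsection{Reduction to double covers}

\begin{lem}
One has $d=2$.
\end{lem}

\begin{proof}
Suppose that $d_i=d\geq3$. For every ordering of $j,k,l$, formulas \eqref{E:count} and \eqref{E:ineq} give
\begin{equation}\label{E:bound}
0<2d-2-\epsilon_k-\epsilon_l=e_{ij}\leq d_j\leq d .
\end{equation}
In particular $d\leq4$.

If $d=4$, then $e_{ij}=d_j=4$, so $j$ is of type I, and $p=2$ in Lemma \ref{L:I}. On a general $i$-leaf, $F$ is thus invariant under the involution of $\PP^1$ fixing $x_k$ and $x_l$. By symmetry it is also invariant under the involution fixing $x_j$ and $x_l$. With $x_l=\infty$, the product of these two is a non-trivial translation. No non-constant rational map is invariant under such a translation.

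If $d=3$, then \eqref{E:bound} shows that at most one of $\epsilon_j,\epsilon_k,\epsilon_l$ is zero. Order the indices so that $\epsilon_k=\epsilon_l=1$. Then $e_{ij}=2$. In type I we would have $d_j=2<d_i=3$, which Lemma \ref{L:I} forbids. So $j$ is of type II, and Lemma \ref{L:II} applies both at $x_k=0$ and at $x_l=\infty$. We may therefore write
\[
\ell=(1,\ c_1u+c_2u^2+c_3u^3,\ u^4).
\]
As $\ell$ is not immersive at $0$ or at $\infty$, we have $c_1=c_3=0$. Then $\ell$ factors through $u^2$, although it is birational onto its image.
\end{proof}

\subsection{The case of double covers}
Each $R_i$ is now either zero or a sum of two distinct components.

\begin{lem}\label{L:two}
No $R_i$ is a sum of two diagonals.
\end{lem}

\begin{proof}
Suppose that $R_i=\Delta_{ij}+\Delta_{ik}$, so that $e_{ij}=e_{ik}=1$.

Assume first that $d_j=2$. By \eqref{E:ineq}, $j$ is of type II. Lemma \ref{L:II} gives $\Delta_{jk}\subset R_j$ and $e_{ji}=1$. The second component of $R_j$ thus involves $x_i$, and it is not $\Delta_{ij}$ by Lemma \ref{L:reduced}. So it is a cross-ratio divisor. Since $|I_j|\leq3$, it involves all the variables of $I_j$, including $x_k$. Hence $e_{jk}=2$, and $d_k=2$ by \eqref{E:ineq}. The same reasoning with $j$ and $k$ exchanged gives $\Delta_{jk}\subset R_k$. This contradicts Lemma \ref{L:reduced}.

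So $d_j=1$, and likewise $d_k=1$. On a general $\{i,j,k\}$-slice, write each coordinate of $F$ as $Ax_i^2+2Bx_i+C$, with $A,B,C$ in the span of $1,x_j,x_k,x_jx_k$. The pencil $\Lambda_i$ is ramified at $x_j$ and $x_k$, so it is spanned by $(x_i-x_j)^2$ and $(x_i-x_k)^2$. Therefore
\[
A\,x_jx_k+B\,(x_j+x_k)+C=0 .
\]
The left-hand side is a linear map from the $12$-dimensional space of triples $(A,B,C)$ to the $9$-dimensional space of polynomials of degree at most two in each of $x_j,x_k$. It is onto: $A$ and $C$ provide all the monomials except $x_j^2$ and $x_k^2$, and these are then provided by $B=x_j$ and $B=x_k$. Its kernel has dimension $3$. So $F$ sends the general $\{i,j,k\}$-slice into a plane. This is impossible, because $n\geq3$ and $F$ is generically finite on $\M_{0,N}$.
\end{proof}

\begin{lem}\label{L:conics}
Suppose that $e_{ij}=2$. Then $d_j=2$, $I_j=\{i,k,l\}$, and $R_j$ contains neither $\Delta_{jk}$ nor $\Delta_{jl}$. Moreover $R_i$ and $R_j$ are defined by two quadratic polynomials in the cross-ratio $u/v$ which are orthogonal for \eqref{E:disc}.
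\end{lem}

\begin{proof}
By \eqref{E:ineq}, $d_j=2$ and $j$ is of type I. By Lemma \ref{L:I}, $\ell=(1,u,u^2)$ and $m=(m_0,m_1v,m_2v^2)$, with $m_0m_2\neq0$. We compute
\begin{align*}
\det(\ell,\ell',m)&=m_0\,u^2-2m_1\,uv+m_2\,v^2,\\
\det(m,m',\ell)&=m_0m_1\,u^2-2m_0m_2\,uv+m_1m_2\,v^2 .
\end{align*}
If $m_1=0$, then $R_j=\Delta_{jk}+\Delta_{jl}$, which Lemma \ref{L:two} excludes. So $m_1\neq0$, and $R_j|_S$ consists of two curves $u=\rho v$ with $\rho\in\CC^*$ independent of $S$. They are distinct by Lemma \ref{L:reduced}, so at least one comes from a cross-ratio divisor in $x_i,x_j,x_k,x_l$. This proves the assertions on $I_j$ and $R_j$. The pairing of the two polynomials is $4m_0m_1m_2-2m_0m_1m_2-2m_0m_1m_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:small}]
We first find a non-zero ramification divisor containing no diagonal. Take $i$ with $d_i=2$, and suppose that $R_i$ contains a diagonal, say $\Delta_{il}$. By Lemma \ref{L:two} it contains no other, so $e_{il}=2$. By Lemma \ref{L:conics}, $d_l=2$ and the only diagonal that $R_l$ can contain is $\Delta_{il}$. This one is excluded by Lemma \ref{L:reduced}.

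So there is an index $l$ such that $R_l$ is a sum of two cross-ratio divisors. Write $I_l=\{i,j,k\}$. Then $e_{li}=e_{lj}=e_{lk}=2$. By Lemma \ref{L:conics}, for each $a\in\{i,j,k\}$ we have $d_a=2$ and $I_a=\{i,j,k,l\}\setminus\{a\}$, and the only diagonal that $R_a$ can contain is $\Delta_{al}$. We distinguish two cases.

\smallskip
{\it Case 1: one of $R_i,R_j,R_k$ contains no diagonal.} Say it is $R_i$. Then $e_{ij}=e_{ik}=2$, and Lemma \ref{L:conics} shows that $\Delta_{jl}\not\subset R_j$ and $\Delta_{kl}\not\subset R_k$. So each of $R_i,R_j,R_k,R_l$ is the preimage of two distinct points of $\M_{0,4}\subset\PP^1$. It is thus given by a quadratic polynomial with non-zero discriminant. Orthogonality for \eqref{E:disc} does not depend on the projective coordinate on $\PP^1$. By Lemma \ref{L:conics}, these four polynomials are pairwise orthogonal. As none is isotropic, they are linearly independent. This is absurd in a space of dimension three.

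\smallskip
{\it Case 2: $\Delta_{al}\subset R_a$ for $a=i,j,k$.} Consider a general $\{i,j,k\}$-slice with $x_l=\infty$. Its affine part is $\CC^3$, with standard basis $\mathbf e_i,\mathbf e_j,\mathbf e_k$. The second component of $R_a$ is a cross-ratio divisor. On $\CC^3$ it is the kernel of a linear form $\lambda_a$ with $\lambda_a(\mathbf e_a)=1$ and $\lambda_a(\mathbf 1)=0$, where $\mathbf 1=(1,1,1)$. On a general $a$-leaf, $F$ is a double cover ramified at $\infty$ and at $\lambda_a=0$. So it is invariant under the reflection
\[
\sigma_a(x)=x-2\lambda_a(x)\,\mathbf e_a .
\]
Since $F$ is generically finite on $\CC^3$, the group generated by $\sigma_i,\sigma_j,\sigma_k$ is finite. This group fixes $\mathbf 1$. By averaging, it therefore fixes a linear form $\mu$ with $\mu(\mathbf 1)=1$. But $\mu\circ\sigma_a=\mu$ means that $\mu(\mathbf e_a)=0$. As this holds for $a=i,j,k$, we get $\mu=0$, a contradiction.
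\end{proof}

\subsection{Proofs of the remaining statements}

\begin{proof}[Proof of Theorem A.2]
By Theorem C, a real or complex linearization gives a dominant complex rational map sending leaves into lines. If $n=4$, Theorem \ref{T:small} gives $\sum d_i=7$, contradicting Theorem C.1. If $n=2$, this map is an analytic linearization of Bol's web near a general point, and there is none \cite[p.\,262]{BB}.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Theorems \ref{T:small} and C.2, every linearization of $\W_{0,6}$ is a projection of Segre's cubic from a point. Conversely, this cubic is not a cone, so each such projection is dominant and linearizes the web near a general point. A rational map determines its coprime coordinates up to a common constant. It therefore determines the hyperplane that they span in the five-dimensional space of multilinear invariants, and this hyperplane is the center of projection.
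\end{proof}

\begin{proof}[Proof of Corollary E]
The case $k=1$ is Theorem A. Let $F$ be a linearization of $\W^k_{0,n+3}$ with $2\leq k\leq n-1$. Suppose that $2\leq s\leq k$ and that $F$ sends the $J$-slices with $|J|=s$ locally into $s$-planes, hence onto open subsets of $s$-planes. Since $s+1\leq n$, a slice of dimension $s-1$ is locally the intersection in $\M_{0,N}$ of two slices of dimension $s$. Its image is then locally the intersection of two $s$-planes, so it is open in an $(s-1)$-plane. By descending induction, $F$ is a linearization of $\W_{0,n+3}$ sending every $\{i,j\}$-slice locally into a plane. Thus $|P_i|=n+2$, contrary to Proposition \ref{P:planar}.
\end{proof}

\section{\bf Additional problems}\label{S:problems}
We have classified the linearizations of $\W_{0,n+3}$ only for $n\leq4$. The following questions remain open.
\begin{itemize}
\item Is every linearization of $\W_{0,8}$ a projection of $V_5$? By Theorems C and D, $n=5$ is the only odd value for which this is undecided.
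\item Does every linearization satisfy $d_i\leq(n-1)/2$ for all $i$? This holds for $n\leq4$, and Proposition \ref{P:join} attains the bound for every odd $n$.
\end{itemize}

\begin{thebibliography}{BM}
\bibitem[P2]{P2} L. Pirio. {\it On Euler's abelian relation of the web induced by the forgetful maps on the moduli space $\mathcal M_{0,n+3}$: the case when $n$ is even}. arXiv:2610.28956.
\end{thebibliography}

\end{document}
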